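\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\defeq}{\coloneqq}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\mathbf{i}}
\newcommand{\PF}{\mathcal L}
\newcommand{\Cb}{\mathcal C_b(E^{\infty})}
\newcommand{\Fb}{\mathcal F_{\theta}^b(E^{\infty})}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[A short proof of the complex Ruelle-Perron-Frobenius theorem]{A short proof of the complex Ruelle-Perron-Frobenius theorem for infinite Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


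\begin{abstract}
We give an elementary proof of the complex Ruelle-Perron-Frobenius theorem of M.~Kesseb\"ohmer and S.~Kombrink for Markov shifts over a countable alphabet. It uses neither the real Ruelle-Perron-Frobenius theorem, nor eigenmeasures, nor a quasi-compactness theorem, and it works for every irreducible incidence matrix. As an application we recover the spectral gap for real potentials and for their twists by coboundaries.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is a short and self-contained proof of the following theorem of M.~Kesseb\"ohmer and S.~Kombrink \cite[Thm.~2.14]{KK} (see Thm.~\ref{thm:regular} in Sec.~\ref{sec:spectral}). Let $f=u+\im v$ be a H\"older continuous potential with summable real part on a countable Markov shift. Unless $v$ is cohomologous to a constant modulo $2\pi$, the spectral radius of the Perron-Frobenius operator $\PF_f$ is strictly smaller than $\exp(P(u))$. In \cite{KK} the incidence matrix is assumed to be finitely irreducible. Here irreducibility suffices.

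For finite alphabets the theorem is due to M.~Pollicott \cite{Pol} (see also \cite[Ch.~4]{PP}). The proof in \cite{KK} adapts his argument. It starts from the real Ruelle-Perron-Frobenius theorem of D.~Mauldin and M.~Urba\'nski \cite{MU}, exhausts the shift space by compact sets of large Gibbs measure, and studies Ces\`aro means of the iterates of $\PF_f$. The shortest route that we know of in the literature passes through quasi-compactness. It is followed by J.~Aaronson and M.~Denker \cite{AD} for Gibbs-Markov maps and by M.~Pollicott and M.~Urba\'nski \cite[Sec.~4]{PU} for conformal graph directed systems; compare also \cite[Thm.~5.3]{IU}. Besides an inequality of Doeblin-Fortet type \cite{DF}, this route needs two substantial inputs. One is an abstract result such as those of \cite{ITM,Hen}, which shows that the outer part of the spectrum consists of eigenvalues. The other is the real theory, whose eigenfunction and Gibbs measure are used to normalise the operator and to analyse these eigenvalues.

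Our proof needs neither input. In Sec.~\ref{sec:real} we show directly from the definition of the pressure that a bounded continuous function $\psi\geq0$ with $\PF_u\psi\geq\ee^{P(u)}\psi$ satisfies this relation with equality. This takes over the role of the real theory. In Sec.~\ref{sec:spectral} we show that approximate eigenfunctions for a spectral value of modulus $\ee^{P(u)}$ converge in norm along a subsequence. This takes over the role of quasi-compactness. From functional analysis we use only the spectral radius formula and the growth of the resolvent near the spectrum.

The individual devices have classical origins. The overall scheme, including the use of the equality case of the triangle inequality, is that of H.~Wielandt's comparison theorem for matrices \cite{Wie}, and the triangle inequality is used in the same way in \cite{Pol,KK}. Lem.~\ref{lem:real} is an argument of Collatz-Wielandt type with a correction term for the tail of the alphabet. Lem.~\ref{lem:DF} is the usual Doeblin-Fortet computation with point evaluations as the weak seminorm, and Lem.~\ref{lem:compact} is the argument known in elliptic theory as Peetre's lemma \cite{Pee}. Our contribution is to combine them so that nothing else is required.

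In Sec.~\ref{sec:afunctions}, which is not needed for the main theorem, the same lemmas yield the peripheral spectrum of the remaining potentials, in particular of the real ones. For real summable potentials and irreducible matrices this was obtained by H.~Tanaka \cite[Thm.~3.4]{Tan} through approximation by finitely irreducible systems. He also combines summability with finitely many sample points to show that a limit of eigenfunctions is non-zero. Note that invariant Gibbs states exist only in the finitely irreducible case (see \cite{MU,Sar} and \cite[Sec.~2.2]{Tan}). The applications to renewal theory in \cite[Sec.~3]{KK} are not treated here.

\section{Complex Ruelle-Perron-Frobenius theorem for regular potentials}

This section contains the whole proof. Sec.~\ref{sec:setting} fixes the notation, which largely agrees with that of \cite{KK}. Sec.~\ref{sec:real} provides the one fact about $\PF_u$ that we need, and Sec.~\ref{sec:spectral} deals with $\PF_f$.

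\subsection{The Perron-Frobenius operator of a complex potential}\label{sec:setting}

Let $I\subset\mathbb N$ be non-empty, let $A\colon I\times I\to\{0,1\}$, and let $\sigma$ be the left shift on
\[
E^{\infty}\defeq\{x\in I^{\mathbb N}\mid A_{x_jx_{j+1}}=1\ \text{for all}\ j\geq1\}.
\]
We write $E^n$ for the set of words of length $n$ that occur in elements of $E^\infty$, and $E^*\defeq\bigcup_{n\geq0}E^n$. For $\om\in E^n$, $n\geq1$, the cylinder $[\om]$ consists of all $x\in E^\infty$ that begin with $\om$. The cylinders form a base of the topology. We assume that $A$ is \emph{irreducible}: for all $i,j\in I$ there is a $\tau\in E^*$ with $i\tau j\in E^*$. (\emph{Finite} irreducibility means that $\tau$ can be taken from a fixed finite set.) Thus, given a letter $e$, every word in $E^*$ can be prolonged to a word $\om$ with $\om e\in E^*$.

\begin{defn}[H\"older spaces]
Fix $\theta\in(0,1)$. For $g\colon E^\infty\to\mathbb C$ put
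\[
\|g\|_\theta\defeq\sup\{\theta^{-m}|g(x)-g(y)|\mid m\geq1,\ x_j=y_j\ \text{for}\ j\leq m\},
\]
and let $\mathcal F_\theta(E^\infty)$ be the set of all $g$, bounded or not, with $\|g\|_\theta<\infty$. Its bounded elements form the Banach space $\Fb$ with norm $|g|_\theta\defeq\|g\|_\theta+\|g\|_\infty$. The space of bounded continuous functions is denoted by $\Cb$.
\end{defn}

From now on $f=u+\im v\in\mathcal F_\theta(E^\infty)$ is fixed, with $u,v$ real-valued. Put $S_nf\defeq\sum_{j=0}^{n-1}f\circ\sigma^j$ and $D\defeq\theta\|f\|_\theta/(1-\theta)$. If $y,y'\in E^\infty$ agree in their first $n+m$ letters, where $n\geq1$ and $m\geq0$, then
\begin{equation}\label{eq:BD}
|S_nf(y)-S_nf(y')|\leq\|f\|_\theta\,(\theta^{m+1}+\dots+\theta^{m+n})\leq D\theta^m.
\end{equation}
For $\om\in E^n$ define
\[
w(\om)\defeq\exp\Big(\sup_{[\om]}S_nu\Big)\qquad\text{and}\qquad Z_n\defeq\sum_{\om\in E^n}w(\om).
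\]
By \eqref{eq:BD} with $m=0$,
\begin{equation}\label{eq:weights}
0<\ee^{-D}w(\om)\leq\ee^{S_nu}\leq w(\om)\qquad\text{on}\ [\om].
\end{equation}
We assume that $u$ is \emph{summable}, which means that $Z_1<\infty$. Since $w(\om\tau)\leq w(\om)w(\tau)$, the sequence $(Z_n)$ is submultiplicative. So the \emph{pressure} $P(u)\defeq\lim_n n^{-1}\log Z_n<\infty$ exists, and $P(u)>-\infty$ because $\sigma$ has a periodic point.

\begin{defn}[Perron-Frobenius operator, regular potentials]\label{def:regular}
For $g\in\Cb$ let
\[
\PF_fg(x)\defeq\sum_{y:\sigma y=x}\ee^{f(y)}g(y).
\]
Given $a\in[0,2\pi)$, we call $f$ an \emph{$a$-function} if there is a continuous $\zeta\colon E^\infty\to\mathbb R$ such that $v-a+\zeta\circ\sigma-\zeta$ has all its values in $2\pi\mathbb Z$. We call $f$ \emph{regular} if there is no such $a$.
\end{defn}

The series converges uniformly, so $\PF_f$ preserves $\Cb$, and
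\begin{equation}\label{eq:domination}
|\PF_f^ng|\leq\PF_u^n|g|\leq Z_n\|g\|_\infty .
\end{equation}
As in \cite[Sec.~2.4]{KK}, the spectrum of $\PF_f$ is always taken on $\Fb$, which is invariant by Lem.~\ref{lem:DF} below (see also Rem.~\ref{rem:space}).

Subtracting a constant from $u$ rescales $\PF_f$ and $\ee^{P(u)}$ by the same factor. In all proofs we may and do assume that
\begin{equation}\label{eq:normal}
P(u)=0,\qquad\text{that is,}\qquad Z_n^{1/n}\to1.
\end{equation}

\subsection{Subharmonic functions of the real operator}\label{sec:real}

Choose $M\in I$ with $\sum_{e>M}w(e)\leq1/2$ and let $\chi$ be the indicator function of $\{x\mid x_1>M\}$. Then
\begin{equation}\label{eq:tail}
\PF_u\chi\leq1/2,
\end{equation}
and $\{\chi=0\}$ is a non-empty finite union of cylinders $[e]$, $e\in I$.

\begin{lem}\label{lem:real}
Let $P(u)=0$ and let $\psi\in\Cb$ be non-negative and not identically zero. If $\PF_u\psi\geq\psi$, then $\PF_u\psi=\psi$ and $\inf_{[e]}\psi>0$ for every $e\in I$.
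\end{lem}

\begin{proof}
By \eqref{eq:domination} and \eqref{eq:normal}, $Q\defeq\sum_{n\geq0}2^{-n}\PF_u^n$ is a bounded positive operator on $\Cb$, and it commutes with $\PF_u$. If $\varphi\in\Cb$ is non-negative and not identically zero, then
\begin{equation}\label{eq:positive}
\inf_{[e]}Q\varphi>0\qquad\text{for every}\ e\in I.
\end{equation}
Indeed, $\varphi\geq c>0$ on some cylinder $[\om]$, and after prolonging $\om$ we have $\om e\in E^{n+1}$ for some $n\geq 1$. By \eqref{eq:weights}, $\PF_u^n\varphi\geq c\,\ee^{-D}w(\om)$ on $[e]$.

Suppose that $\varphi\defeq\PF_u\psi-\psi$ is not identically zero. By \eqref{eq:positive} we can multiply $\psi$ by a large constant so that $Q\varphi+\chi\geq1$ everywhere. For the bounded real function $H\defeq Q\psi-\chi$ and a small $\e>0$, \eqref{eq:tail} gives
\[
\PF_uH-H=Q\varphi+\chi-\PF_u\chi\geq1/2\geq\e H.
\]
As $\PF_u$ is monotone, $(1+\e)^nH\leq\PF_u^nH\leq Z_n\|H\|_\infty$ for all $n$. But $H=Q\psi>0$ on $\{\chi=0\}$, so this contradicts \eqref{eq:normal}. Hence $\PF_u\psi=\psi$. It follows that $Q\psi=2\psi$, and \eqref{eq:positive} yields the last assertion.
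\end{proof}

\subsection{Spectral properties of the complex operator}\label{sec:spectral}

We first show that a regular potential has no eigenvalue of modulus $\ee^{P(u)}$.

\begin{prop}\label{prop:eigenvalue}
Let $a\in[0,2\pi)$. If $\PF_fg=\ee^{P(u)+\im a}g$ for some non-zero $g\in\Cb$, then $f$ is an $a$-function.
\end{prop}

\begin{proof}
We have $|g|=|\PF_fg|\leq\PF_u|g|$, so $|g|=\PF_u|g|>0$ by Lem.~\ref{lem:real}. Put $\phi\defeq g/|g|$. Dividing the eigenvalue equation at $x$ by $\ee^{\im a}\phi(x)$ gives
\[
\sum_{y:\sigma y=x}\ee^{u(y)}|g(y)|\,\frac{\ee^{\im v(y)}\phi(y)}{\ee^{\im a}\phi(x)}=|g(x)|=\sum_{y:\sigma y=x}\ee^{u(y)}|g(y)|.
\]
The fractions have modulus one and their coefficients are positive. Comparing real parts, all fractions equal one, that is,
\begin{equation}\label{eq:cohomology}
\ee^{\im v}\phi=\ee^{\im a}\,\phi\circ\sigma.
\end{equation}
It remains to write $\phi=\ee^{-\im\zeta}$ with a continuous real $\zeta$. By continuity, each $x$ has a shortest initial word $\om$ such that $\phi([\om])$ is not the whole unit circle. These cylinders $[\om]$ partition $E^\infty$ into open sets, and on each of them we define $\zeta$ by a continuous branch of the argument.
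\end{proof}

Next we show that spectral values of modulus $\ee^{P(u)}$ are eigenvalues. Pick a point $x_\om$ in each cylinder $[\om]$ and put
\[
R_n(g)\defeq\sum_{\om\in E^n}w(\om)|g(x_\om)|,\qquad K\defeq D+2.
\]

\begin{lem}\label{lem:DF}
For all $n\geq1$ and $g\in\Fb$,
\[
|\PF_f^ng|_\theta\leq K\big(R_n(g)+\theta^nZ_n\|g\|_\theta\big)\leq KZ_n|g|_\theta.
\]
\end{lem}

\begin{proof}
For $\om\in E^n$ let $s(\om)\defeq\sup_{[\om]}|g|$. Then $\|\PF_f^ng\|_\infty\leq\sum_{\om\in E^n}w(\om)s(\om)$. If $x,y$ agree in their first $m\geq1$ letters, then $\om x\in E^\infty$ if and only if $\om y\in E^\infty$. For such $\om$, \eqref{eq:BD} and the bound $|\ee^z-\ee^{z'}|\leq|z-z'|\max\{|\ee^z|,|\ee^{z'}|\}$ give
\[
\big|\ee^{S_nf(\om x)}g(\om x)-\ee^{S_nf(\om y)}g(\om y)\big|
\leq w(\om)\big(D\,s(\om)+\theta^n\|g\|_\theta\big)\theta^m.
\]
Summing over $\om$ and adding the bound for the supremum norm, we obtain
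\[
|\PF_f^ng|_\theta\leq(D+1)\sum_{\om\in E^n}w(\om)s(\om)+\theta^nZ_n\|g\|_\theta.
\]
Now use $s(\om)\leq|g(x_\om)|+\theta^n\|g\|_\theta$ and $R_n(g)\leq Z_n\|g\|_\infty$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $P(u)=0$ and $|\lambda|=1$. If $(g_k)$ is bounded in $\Fb$ and $(\PF_f-\lambda)g_k$ converges in $\Fb$, then $(g_k)$ has a subsequence that converges in $\Fb$.
\end{lem}

\begin{proof}
By \eqref{eq:normal} we can fix $n$ with $K\theta^nZ_n\leq1/2$. Write $\lambda^ng=\PF_f^ng-(\PF_f^n-\lambda^n)g$. Then Lem.~\ref{lem:DF} gives
\[
\tfrac12|g|_\theta\leq KR_n(g)+|(\PF_f^n-\lambda^n)g|_\theta\qquad\text{for all}\ g\in\Fb.
\]
Pass to a subsequence along which $g_k(x_\om)$ converges for each of the countably many $\om\in E^n$, and take $g=g_k-g_\ell$. As $k,\ell\to\infty$, the first term on the right tends to zero by dominated convergence, since $Z_n<\infty$. The second tends to zero because $\PF_f^n-\lambda^n$ is a polynomial in $\PF_f$ times $\PF_f-\lambda$. So the subsequence is a Cauchy sequence.
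\end{proof}

Recall that a bounded operator $T$ of spectral radius one on a complex Banach space has an \emph{approximate eigenvalue} $\lambda$ of modulus one, meaning that $(T-\lambda)g_k\to0$ for some unit vectors $g_k$. Indeed, any spectral value $\lambda$ of modulus one will do, because $\|(T-t\lambda)^{-1}\|\geq(t-1)^{-1}\to\infty$ as $t\searrow1$.

\begin{thm}[Complex Ruelle-Perron-Frobenius theorem, regular case]\label{thm:regular}
Let $A$ be irreducible and let $f=u+\im v\in\mathcal F_\theta(E^\infty)$ with $u$ summable. The spectral radius of $\PF_f$ on $\Fb$ is at most $\ee^{P(u)}$. If it equals $\ee^{P(u)}$, then there is an $a\in[0,2\pi)$ such that $\ee^{P(u)+\im a}$ is an eigenvalue of $\PF_f$ on $\Fb$ and $f$ is an $a$-function. In particular, for regular $f$ the spectrum of $\PF_f$ lies in a disc about the origin of radius strictly less than $\ee^{P(u)}$.
\end{thm}

\begin{proof}
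By Lem.~\ref{lem:DF} the spectral radius is at most $\lim_n(KZ_n)^{1/n}=1$. If it equals one, there are $a\in[0,2\pi)$ and $g_k$ with $|g_k|_\theta=1$ and $(\PF_f-\ee^{\im a})g_k\to0$. By Lem.~\ref{lem:compact} a subsequence converges in norm to some $g$. Then $|g|_\theta=1$ and $\PF_fg=\ee^{\im a}g$, so $f$ is an $a$-function by Prop.~\ref{prop:eigenvalue}.
\end{proof}

\section{Application to \texorpdfstring{$a$}{a}-functions and real potentials}\label{sec:afunctions}

We keep the assumptions of Thm.~\ref{thm:regular} and turn to the potentials that are not regular. They include all real potentials, which are $0$-functions. Let $p$ be the \emph{period} of $A$, that is, the greatest common divisor of all $q\geq1$ for which $\sigma^q$ has a fixed point. The constant function one is denoted by $\1$.

\begin{thm}[Complex Ruelle-Perron-Frobenius theorem, non-regular case]\label{thm:afunction}
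If $f$ is an $a$-function, then the numbers $\exp(P(u)+\im a+2\pi\im j/p)$, $0\leq j<p$, are algebraically simple eigenvalues of $\PF_f$ on $\Fb$. All other spectral values lie in a disc about the origin of radius strictly less than $\ee^{P(u)}$.
\end{thm}

\begin{proof}
\emph{Step 1: Reduction to $f=u$.} With $\zeta$ as in Def.~\ref{def:regular}, the continuous function $\phi\defeq\ee^{-\im\zeta}$ satisfies \eqref{eq:cohomology}. The usual Liv\v{s}ic argument shows that it is H\"older continuous. Namely, let $x,y$ agree in their first $m\geq1$ letters and let $\e>0$. Choose a cylinder $[\om]$ on which $\phi$ varies by at most $\e$, and prolong $\om$ so that $\om x_1\in E^{n+1}$ for some $n\geq1$. Iterating \eqref{eq:cohomology} gives $\ee^{\im na}\phi(x)=\ee^{\im S_nv(\om x)}\phi(\om x)$, and likewise for $y$. So $|\phi(x)-\phi(y)|\leq D\theta^m+\e$ by \eqref{eq:BD}, whence $\|\phi\|_\theta\leq D$. Multiplication by $\phi$ is therefore an automorphism of $\Fb$. As $\PF_f(\phi g)=\ee^{\im a}\phi\,\PF_ug$, it suffices to treat $f=u$ and $a=0$.

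\emph{Step 2: A positive eigenfunction.} For $\om e\in E^{n+1}$, \eqref{eq:weights} gives $w(\om e)\leq w(\om)w(e)\leq\ee^D\ee^{S_nu(\om x_e)}w(e)$. Summing over $\om$ and $e$,
\begin{equation}\label{eq:lower}
Z_{n+1}\leq\ee^DZ_1\|\PF_u^n\1\|_\infty.
\end{equation}
So $\PF_u$ has spectral radius one, and by Thm.~\ref{thm:regular} it has an eigenfunction $g$ with an eigenvalue of modulus one. By Lem.~\ref{lem:real}, $h\defeq|g|\in\Fb$ satisfies $\PF_uh=h$ and can be scaled so that $h+\chi\geq1$. Then $\PF_u\1\leq h+1/2$ by \eqref{eq:tail}, and by induction $\PF_u^n\1\leq2h+2^{-n}$. Hence the powers of $\PF_u$ are bounded on $\Cb$.

\emph{Step 3: Eigenvalues of modulus one.} If $\lambda$ is such an eigenvalue, then \eqref{eq:cohomology} reads $\phi=\lambda\,\phi\circ\sigma$. Evaluating at periodic points gives $\lambda^p=1$. Conversely, let $\lambda^p=1$. The cyclic classes of $A$ define a map $c\colon I\to\mathbb Z/p\mathbb Z$ with $c(j)=c(i)+1$ whenever $A_{ij}=1$, and $x\mapsto\lambda^{-c(x_1)}h(x)$ is an eigenfunction for $\lambda$. By Lem.~\ref{lem:real} no eigenfunction for $\lambda$ has a zero, so the eigenspace is one-dimensional. Moreover, for any $\lambda$ of modulus one and $g\in\Fb$,
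\begin{equation}\label{eq:Jordan}
(\PF_u-\lambda)^2g=0\quad\Longrightarrow\quad(\PF_u-\lambda)g=0,
\end{equation}
because $\PF_u^ng=\lambda^ng+n\lambda^{n-1}(\PF_u-\lambda)g$ is uniformly bounded by Step~2.

\emph{Step 4: The remaining spectrum.} Let $V$ be the span of the $p$ eigenfunctions from Step~3. The operator $\PF_u-z$ is invertible whenever it is invertible on both $V$ and $\Fb/V$. So it suffices to show that the operator induced on $\Fb/V$ has spectral radius less than one. Otherwise it has an approximate eigenvalue $\lambda$ of modulus one. Then there is a bounded sequence $(g_k)$ with
\[
\operatorname{dist}(g_k,V)=1\qquad\text{and}\qquad\operatorname{dist}((\PF_u-\lambda)g_k,V)\to0.
\]
As $\dim V<\infty$, we may assume that $(\PF_u-\lambda)g_k$ converges. Lem.~\ref{lem:compact} yields a limit point $g\notin V$ with $(\PF_u-\lambda)g\in V$. Since $\PF_u$ is diagonalisable on $V$, we can subtract an element of $V$ from $g$ so that $(\PF_u-\lambda)^2g=0$. By \eqref{eq:Jordan} and Step~3, $g\in V$, a contradiction.
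\end{proof}

\begin{rem}
Prop.~\ref{prop:eigenvalue} and Thm.~\ref{thm:afunction} show that $f$ is an $a$-function if and only if $\ee^{P(u)+\im a}$ is an eigenvalue of $\PF_f$, on $\Cb$ or equivalently on $\Fb$. This is \cite[Prop.~2.6]{KK}. For $p=1$, Thm.~\ref{thm:afunction} gives \cite[Prop.~2.8]{KK}. The restriction to $p=1$ is needed in that statement: if $I=\{1,2\}$, $A_{ij}=|i-j|$ and $f=0$, then $P(u)=0$ and $\PF_f$ has the eigenvalues $\pm1$.
\end{rem}

\begin{rem}\label{rem:space}
In Thm.~\ref{thm:regular} one cannot replace $\Fb$ by $\Cb$. Since $\PF_f^n(\ee^{-\im S_nv})=\PF_u^n\1$, the bounds \eqref{eq:domination} and \eqref{eq:lower} show that the spectral radius of $\PF_f$ on $\Cb$ equals $\ee^{P(u)}$ for every $v$.
\end{rem}

\end{document}
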